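\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\C{\mathbb{C}}
\def\rI{\mathrm{I}}
\def\rP{\mathrm{P}}
\title{\bf On a Residue Proof of Hamiltonian Uniqueness \\
for the First Painlev\'e Equation\footnote{MSC (2020): Primary 34M55;
Secondary 33E17.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Iwasaki and Okada showed that the first Painlev\'e equation is the only
orbifold polynomial Hamiltonian system on its Okamoto spaces.
We give a short proof, in which the atlas comes from one formula and
the uniqueness from two contour integrals and Liouville's theorem.
\end{abstract}

\section{Introduction} \label{sec:intro}

The solutions of a Painlev\'e equation are parametrized, at each time
$t$, by a surface $E_t$ due to Okamoto \cite{Okamoto}.
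Takano and his collaborators \cite{MMT,Matumiya,ST} showed that the
second to sixth equations can be read back from these surfaces, as
the only polynomial Hamiltonian systems that they carry.
For the first equation this was done by Iwasaki and Okada \cite{IO},
and independently by Chiba \cite{Chiba} by means of a weighted projective
space; see also Sasano \cite{Sasano}.
The main point in \cite{IO} is that $E_t$ has no nonconstant regular
function, and it is proved there by finding all polynomial invariants
of a birational involution.
Saito, Takebe and Terajima \cite[Proposition 1.3]{STT} had shown in
general that this property amounts to the absence of an elliptic
fibration with a fiber supported on the boundary.
We obtain it directly from a Cauchy estimate, with no classification of
invariants and no theory of surfaces.
We also shorten the derivation of the atlas, so that all three theorems
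of \cite{IO} are proved below.

The first Painlev\'e equation $\rP_{\rI}$, namely $x''=6x^2+t$ with
${}'=d/dt$, is equivalent to
\begin{equation} \label{eqn:PI}
x'=\frac{\partial H_{\rI}}{\partial y}, \quad
y'=-\frac{\partial H_{\rI}}{\partial x}, \qquad
H_{\rI}=\frac12 y^2-2x^3-tx.
\end{equation}

\medskip\noindent
{\bf $\bullet$ Vertical leaves}.
Suppose that in a chart $(\xi,\eta)$ system \eqref{eqn:PI} takes the form
\begin{equation} \label{eqn:vertical}
\eta\,\xi'=A(\xi)+\eta\cdot(\text{holomorphic}), \qquad
\eta'=(\text{holomorphic}), \qquad A\not\equiv0.
\end{equation}
Its vector field, multiplied by $\eta$, then restricts to
$A\,\partial/\partial\xi$ on $\{\eta=0\}$.
This curve is called a {\sl vertical leaf}, and the zeros of $A$ are its
{\sl accessible singular points} in the chart.

\medskip\noindent
{\bf $\bullet$ Definition of Okamoto's space}.
We use the model of \cite{IO}.
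Compactify $\C^2_{(x,y)}$ to the Hirzebruch surface ruled by $x$, with
fiber coordinate $y$ for $x\ne\infty$ and $y/x^2$ for $x\ne0$.
\begin{itemize}
\item[(a)] Blow up the point $(1/x,\,y/x^2)=(0,0)$, and then the point
where the exceptional curve meets the proper transform of
$\{x=\infty\}$.
On the resulting surface $S$ the first exceptional curve has become a
$(-2)$-curve $C$.
Let $U$ be the union of the two standard charts along $C$.
\item[(b)] In the double cover of $U$ branched along $C$, contract the
curve above $C$.
This gives a surface $W$ with an involution $\sigma$.
\item[(c)] Blow up the accessible singular points on $W$, and then those
on the successive exceptional curves (crossings of vertical leaves are
left alone), until the newest curves are not vertical.
Call the result $X$.
\item[(d)] Replace $U\subset S$ by the minimal resolution of $X/\sigma$
to get $\overline{E}_t$, and delete the vertical leaves to get $E_t$.
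\end{itemize}
As $t$ runs over $\C$ these surfaces form families
$E\subset\overline{E}$.

\begin{theorem} \label{thm:atlas}
One has
$E_t=\C^2_{(x,y)}\cup(\C^2_{(z,w)}\cup\C^2_{(u,v)})/\sigma$.
The two pieces overlap in $\{x\ne0\}=\{w\ne0\}/\sigma=\{v\ne0\}/\sigma$,
where
\begin{alignat}{2}
x&=\frac1{w^2}, \qquad &
y&=-\frac2{w^3}-\frac{tw}2-\frac{w^2}2+\frac{zw^3}2, \label{eqn:zw}\\
x&=\frac1{v^2}, \qquad &
y&=\phantom{-}\frac2{v^3}+\frac{tv}2-\frac{v^2}2+\frac{uv^3}2.
\label{eqn:uv}
\end{alignat}
The charts $(z,w)$ and $(u,v)$ overlap in $\{w\ne0\}=\{v\ne0\}$, where
\begin{equation} \label{eqn:glue}
u=z-2tw^{-2}-8w^{-6}, \qquad v=w,
\end{equation}
and the holomorphic involution $\sigma$ exchanges them according to
\begin{equation} \label{eqn:sigma}
(z,w)\circ\sigma=(-u,-v), \qquad (u,v)\circ\sigma=(-z,-w).
\end{equation}
\end{theorem}

Inserting \eqref{eqn:glue} into \eqref{eqn:sigma} expresses $\sigma$
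within either chart.
Substitution \eqref{eqn:zw} goes back to Painlev\'e \cite{Painleve}.
To see its effect on \eqref{eqn:PI}, write it as $y=-2w^{-3}+\rho$ with
$\rho=w(w^2z-t-w)/2$.
Then
\[
H_{\rI}=\frac{\rho^2}2-z+\frac1w, \qquad
dy\wedge dx=dw\wedge dz+d\Big(\frac1w\Big)\wedge dt.
\]
Since \eqref{eqn:uv} is \eqref{eqn:zw} with $(-u,-v)$ in place of
$(z,w)$, the polynomials
\begin{equation} \label{eqn:KL}
K_{\rI}=\frac18w^2(w^2z-t-w)^2-z, \qquad
L_{\rI}=\frac18v^2(v^2u+t-v)^2+u
\end{equation}
satisfy
\[
dy\wedge dx-dH_{\rI}\wedge dt=dw\wedge dz-dK_{\rI}\wedge dt
=dv\wedge du-dL_{\rI}\wedge dt.
\]
Thus $\rP_{\rI}$ is a polynomial Hamiltonian system in all three charts.

In general, an {\sl orbifold Hamiltonian structure} is a triple
$H(x,y,t)$, $K(z,w,t)$, $L(u,v,t)$ whose three $2$-forms agree in this
way and are $\sigma$-invariant.
Once additive functions of $t$ are normalized, the agreement means
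\begin{equation} \label{eqn:HKL}
H=K+1/w=L-1/v.
\end{equation}
The invariance conditions $K\circ\sigma=K+2/w$ and $L\circ\sigma=L-2/v$
follow from \eqref{eqn:HKL}, because $\sigma$ fixes $x$ and $y$.
So $\{H_{\rI},K_{\rI},L_{\rI}\}$ is such a structure, and the main
theorem says that there is no other.

\begin{theorem} \label{thm:unique}
Let $H$, $K$, $L$ be entire functions of their variables which are
meromorphic on $\overline{E}$ and satisfy \eqref{eqn:HKL}.
Then they differ from $H_{\rI}$, $K_{\rI}$, $L_{\rI}$ by a function of
$t$ alone.
\end{theorem}

As in \cite{IO}, this reduces to a statement about a single fiber.

\begin{theorem} \label{thm:const}
For every $t\in\C$, the only holomorphic functions on $E_t$ that extend
meromorphically to $\overline{E}_t$ are the constants.
\end{theorem}

For the reduction, note that \eqref{eqn:HKL} makes
$H-H_{\rI}=K-K_{\rI}=L-L_{\rI}$ a meromorphic function on $\overline{E}$
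with no pole in $E$.
It therefore restricts to a meromorphic function on each
$\overline{E}_t$, which is constant by Theorem \ref{thm:const}.
Theorem \ref{thm:unique} follows.
We prove Theorem \ref{thm:atlas} in \S\ref{sec:charts} and
Theorem \ref{thm:const} in \S\ref{sec:functions}.
A reader who takes the atlas as the definition of $E_t$ can go straight
to \S\ref{sec:functions}.

\section{Charts of Okamoto's Space} \label{sec:charts}

The proof of Theorem \ref{thm:atlas} has three steps.
We treat all the blowups in (c) at once, in the spirit of Chiba's single
weighted blowup \cite{Chiba}, by choosing coordinates in which every
center is the origin.

\medskip
{\bf 1.} The two charts of $U$ are $(1/x,\,y/x)$ and $(y^2/x^3,\,x/y)$,
and in each of them $C$ is the zero set of the first coordinate.
If we put $x=w^{-2}$ and $y=-rw^{-3}$, they become $(w^2,-r/w)$ and
$(r^2,-w/r)$.
The double cover has the charts $(w,-r/w)$ and $(r,-w/r)$, so it is the
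blowup of $\C^2_{(r,w)}$ at the origin.
Hence
\[
W=\C^2_{(r,w)}, \qquad \sigma(r,w)=(-r,-w),
\]
and $U\to W/\sigma$ is the minimal resolution.
The line $\{w=0\}$ corresponds to the second exceptional curve of (a),
and $\{w\ne0\}/\sigma$ is the subset $\{x\ne0\}$ of $\C^2_{(x,y)}$.

\medskip
{\bf 2.} Define $z$ by \eqref{eqn:zw} and put $z_k=w^{6-k}z$ for
$0\le k\le6$.
Since $z_0=4+tw^4+w^5-2r$, the pair $(z_0,w)$ is a global coordinate
system on $W$.
Hamilton's equations for $K_{\rI}$ read
\begin{align*}
z'&=\tfrac34w^5z^2-\big(tw^3+\tfrac54w^4\big)z+\tfrac14w(t+w)(t+2w),\\
w'&=1+\tfrac14(tw^4+w^5-w^6z).
\end{align*}
So $w'$ is a polynomial in $(z_k,w,t)$, and
$wz_k'=(6-k)z_kw'+w^{7-k}z'$ gives
\begin{equation} \label{eqn:key}
wz_k'\equiv(6-k)z_k+\frac{k-3}4\,w^kz_k^2 \pmod{w\,\C[z_k,w,t]}.
\end{equation}
For $k=0$ this has the form \eqref{eqn:vertical} with
$A=\frac34z_0(8-z_0)$.
Thus $\{w=0\}\subset W$ is vertical, with two accessible singular points
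$p_\pm=\{(r,w)=(\pm2,0)\}$.
They are exchanged by $\sigma$, and $p_+$ is the origin of
$\C^2_{(z_0,w)}$.
For $1\le k\le5$ we have $A=(6-k)z_k$, so the line $\{w=0\}$ in
$\C^2_{(z_k,w)}$ is vertical and its only accessible singular point is
the origin.
For $k=6$ the system is polynomial, with $w'=1$ on $\{w=0\}$.

Blowing up the origin of $\C^2_{(z_k,w)}$ and deleting the proper
transform of $\{w=0\}$ leaves exactly $\C^2_{(z_{k+1},w)}$, because
$z_{k+1}=z_k/w$.
Therefore (c) consists of six blowups over $p_+$ and their $\sigma$-images
over $p_-$.
(The centers over $p_+$ follow the curve
$r=2+\frac t2w^4+\frac12w^5$, in agreement with the list in
\cite[\S2]{IO}.)
The complement of the vertical leaves in $X$ is then
$\C^2_{(z,w)}\cup\sigma(\C^2_{(z,w)})$, and the two parts meet in
$\{w\ne0\}$.
Give the second part the coordinates $(u,v)=(-z,-w)\circ\sigma$, so that
\eqref{eqn:sigma} holds and $v=w$.
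Applying $\sigma$ to \eqref{eqn:zw} gives \eqref{eqn:uv}, and comparing
the two gives \eqref{eqn:glue}.

\medskip
{\bf 3.} By step 1 the resolution in (d) restores $C$.
The curves of $\overline{E}_t\setminus\C^2_{(x,y)}$ not yet examined are
$\{y=\infty\}$, $\{x=\infty\}$ and $C$.
In the respective charts
\[
(\xi,\eta)=(x,\,1/y), \qquad (y/x^2,\,1/x), \qquad (y/x,\,1/x),
\]
the system $x'=y$, $y'=6x^2+t$ has the form \eqref{eqn:vertical} with
$A=1$, $-2\xi^2$ and $6$.
All three curves are vertical and hence deleted.
What remains is the union of $\C^2_{(x,y)}$ and
$(\C^2_{(z,w)}\cup\C^2_{(u,v)})/\sigma$, which proves
Theorem \ref{thm:atlas}.

\section{Functions on Okamoto's Space} \label{sec:functions}

Fix $t\in\C$.
Theorem \ref{thm:const} results from two lemmas, the first of which is
routine.

\begin{lemma} \label{lem:poly}
If $f$ is holomorphic on $E_t$ and meromorphic on $\overline{E}_t$, then
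\begin{itemize}
\item[\rm(i)] $f(x,y)$ is a polynomial in $y$ whose coefficients are
entire in $x$;
\item[\rm(ii)] under substitution \eqref{eqn:zw}, $f$ is bounded on
$\{|z|=1,\ 0<|w|\le1\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Expand $f=\sum_{j\ge0}f_j(x)y^j$ with $f_j$ entire.
Near the point $(x,1/y)=(0,0)$ of $\overline{E}_t$ the poles of $f$ lie
on $\{1/y=0\}$, so $y^{-N}f$ is holomorphic there for some $N$.
Each $f_j$ with $j>N$ then vanishes for small $x$, hence identically.
Property (ii) holds because $f$ is continuous on $\C^2_{(z,w)}$.
\end{proof}

\begin{lemma} \label{lem:residue}
A function $f$ with properties {\rm(i)} and {\rm(ii)} is constant.
\end{lemma}

\begin{proof}
Write \eqref{eqn:zw} as $y=\varphi(w)+zw^3/2$, where
$\varphi(w)=-2w^{-3}-tw/2-w^2/2$.
For $x=w^{-2}$ put
\begin{equation} \label{eqn:Q}
Q=\big(y-\varphi(w)\big)\big(y-\varphi(-w)\big)
=y^2+\frac yx+\varphi(w)\varphi(-w).
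\end{equation}
Let $\gamma$ consist of the two positively oriented circles of radius
$|w|^3/2$ about the roots $\varphi(\pm w)$ in the $y$-plane.
Its length is $2\pi|w|^3$.
The roots are $|4w^{-3}+tw|$ apart, so the two discs are disjoint for
small $w$, and as $w\to0$ we have, uniformly on $\gamma$,
\[
|Q|\to2, \qquad y=O(|w|^{-3}), \qquad f=O(1).
\]
The last bound is (ii), applied at $w$ and at $-w$.

Take the least integer $m\ge0$ with $\deg_yf\le2m$, and write
$f=a(x)y^{2m}+b(x)y^{2m-1}+\cdots$, where $b=0$ if $m=0$.
By \eqref{eqn:Q} we have the expansions at $y=\infty$
\[
\frac{yf}{Q^{m+1}}=\frac ay+\cdots, \qquad
\frac f{Q^m}=a+\Big(b-\frac{ma}x\Big)\frac1y+\cdots.
\]
All finite poles of these rational functions of $y$ are enclosed by
$\gamma$.
Hence, as $x\to\infty$,
\begin{align*}
a(x)&=\frac1{2\pi i}\int_\gamma\frac{yf}{Q^{m+1}}\,dy=O(1),\\
x\,b(x)-m\,a(x)&=\frac x{2\pi i}\int_\gamma\frac f{Q^m}\,dy=O(|w|).
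\end{align*}
The left-hand sides are entire, so Liouville's theorem shows that $a$ is
constant and $x\,b(x)=ma$.
Setting $x=0$ gives $ma=0$, and then $b=0$.
If $m\ge1$ we get $a=b=0$, contrary to the choice of $m$.
Thus $m=0$ and $f=a$ is constant.
\end{proof}

This completes the proof of Theorem \ref{thm:const}, and with it that of
Theorem \ref{thm:unique}.

The function $Q$ is not new.
Its multiple $4Q$ is the basic invariant of \cite[\S3]{IO}, where its
term $y/x$ also supplies the final contradiction, and where it is related
to the Lyapunov function $2H_{\rI}+y/x$ used in proofs of the Painlev\'e
property.
The new step is to divide by a power of $Q$ and integrate around its
roots.
This isolates the only two coefficients of $f$ that matter.
It replaces the splitting into even and odd parts, the description of all
invariants and skew invariants, and the comparison of their degrees.

The term $y/x$ in \eqref{eqn:Q} comes from the term $-w^2/2$ in
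\eqref{eqn:zw}, and no proof can do without it.
If that term were dropped, $H_{\rI}$ itself would turn into the
polynomial $\frac18w^2(w^2z-t)^2-z$, and Lemma \ref{lem:residue} would
fail.

\end{document}
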